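\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathcal{C}}

\title[Reduction of Codimension for Minimal Surface System]{Reduction of codimension for entire solutions to the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire locally Lipschitz solutions to the minimal surface system with bounded $2$-dilation. In every dimension and codimension, we prove that a non-affine solution either satisfies a universal gradient bound or has a graph that is a hypersurface in an affine subspace. In particular, every entire area-decreasing solution comes from a solution to the minimal surface equation.
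\end{abstract}

\maketitle

\section{Introduction}

Let $u:\R^n\to\R^m$ be locally Lipschitz, with graph $M\subset\R^{n+m}$. The induced metric is $g=I+Du^TDu$, and the area element is $v\,dx$, where $v:=\sqrt{\det g}$. The graph is stationary for area exactly when $u$ is a weak solution to the \emph{minimal surface system}
\begin{equation}\label{MSS}
\begin{cases}
\partial_i(v g^{ij})=0, & j=1,\ldots,n,\\
\partial_i(v g^{ij}\partial_ju^\beta)=0, & \beta=1,\ldots,m.
\end{cases}
\end{equation}
For $m=1$ this is the minimal surface equation. If $\bar u$ solves that equation, $z_0\in\R^m$, and $e\in\R^m$ is a unit vector, then $u=z_0+\bar u\,e$ solves \eqref{MSS}. We call such solutions \emph{scalar}. Their graphs are hypersurfaces in $(n+1)$-dimensional affine subspaces.

Let $\lambda_1\geq\lambda_2\geq\cdots\geq0$ be the singular values of $Du$. The \emph{$2$-dilation} of $u$ is the essential supremum of $\lambda_1\lambda_2$, and $u$ is \emph{area-decreasing} if its $2$-dilation is at most $1$. Both scalar solutions and globally Lipschitz solutions have bounded $2$-dilation. In the present paper, we show that there are no other entire examples.

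\begin{thm}[Reduction of Codimension]\label{main}
For all $n$, $m$ and $\Lambda$ there is a constant $L=L(n,m,\Lambda)$ with the following property. Suppose $u:\R^n\to\R^m$ is a locally Lipschitz stationary solution to the minimal surface system with $\lambda_1\lambda_2\leq\Lambda$ a.e. Then one of the following holds:
\begin{enumerate}
\item[(i)] $u$ is affine;
\item[(ii)] $|Du|\leq L$ a.e.\ in $\R^n$;
\item[(iii)] $u$ is scalar.
\end{enumerate}
\end{thm}

No growth, stability, or dimension restriction is imposed. Thus, for a non-affine solution with bounded $2$-dilation, having rank at least two at a single regular point forces a gradient bound on all of $\R^n$. When $\Lambda$ is small, case (ii) contributes nothing new, and we obtain a Bernstein theorem valid in every dimension.

\begin{coro}[Bernstein Theorem for Area-Decreasing Maps]\label{AD}
Every entire locally Lipschitz stationary solution with $2$-dilation less than $\sqrt2$ is affine or scalar. In particular, every entire area-decreasing minimal graph lies in an $(n+1)$-dimensional affine subspace.
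\end{coro}

Before describing the proof, we discuss the background. In codimension one, entire solutions are affine if $n\leq7$ \cite{Sim} or if the gradient is bounded \cite{Mo}, while Bombieri, De Giorgi and Giusti \cite{BDG} constructed non-affine solutions for $n\geq8$. In higher codimension, entire Lipschitz solutions are affine for $n\leq3$ (see \cite{Fi}), but Lawson and Osserman \cite{LO} found a singular Lipschitz cone for $n=4$, $m=3$. Hence neither (ii) nor (iii) can be omitted. The hypothesis cannot be replaced by a bound on $\lambda_2$ alone: if $\bar u$ is an example from \cite{BDG}, then $(x,t)\mapsto(\bar u(x),\epsilon t)$ has $\lambda_2\leq\epsilon$ and satisfies none of (i)--(iii).

M.-T. Wang proved a Bernstein theorem for strictly area-decreasing solutions of bounded slope \cite{W1}, and an interior gradient estimate under the area-decreasing condition \cite{W2}. Maximum principle proofs of such estimates were given by Dimler \cite{Di}, when all components but one are small, and by Wan \cite{Wan}. Dimler suggests at the end of \cite{Di} that scalar methods may apply to graphs which are small perturbations of hypersurfaces. Theorem \ref{main} shows that an entire graph with bounded $2$-dilation and large slope is affine or is exactly a hypersurface. For general solutions the gradient can blow up at an interior point, already for $n=3$, $m=2$ \cite{MoS}.

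The closest earlier work is that of Ding, Jost and Xin \cite{DJX}, who introduced the class of minimal graphs with bounded $2$-dilation. They proved Euclidean volume growth and multiplicity one of the tangent cones at infinity. They also showed that any tangent cone to such a cone which contains a vertical line is a stable cylindrical hypercone. For $\Lambda<\sqrt2$ they proved flatness when $n\leq7$, and a ``quasi-cylindrical'' structure at infinity when $n\geq8$. In Remark 1.1 of \cite{DJX} they leave open whether the stable cones are area-minimizing, and how large their singular sets can be. Theorem \ref{main} answers both questions (Corollary \ref{minimizing}). We do not classify the solutions in case (ii).

The proof has three parts. In Section 3 we correct $1/v$ by a lower order term to obtain a superharmonic function $\Psi$, for every value of $\Lambda$. It follows that either (i) or (ii) holds, or every tangent cone at infinity is vertical. In Section 4 we use the graph property to show that a vertical cone is a cylinder over a hypercone whose regular part is connected. In Section 5 we show that $\Psi$ decays faster than $1/R$ on average, and that this decay forces the range of $u$ into a line.

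\section{Preliminaries}

\subsection{Notions of Solution}
The theorem is trivial if $n=1$ or $m=1$, so we assume $n,m\geq2$, and also $\Lambda\geq1$. From now on, a \emph{solution} is a map $u$ as in Theorem \ref{main}. This class is invariant under translations and dilations of the graph. Constants $C,c>0$ depend only on $n,m,\Lambda$ unless stated otherwise.

We write points of $\R^n\times\R^m$ as $X=(x,z)$, and denote balls in $\R^n$ by $B_r$ and balls in $\R^{n+m}$ by $\BB_r$. The symbols $\nabla$, $\Delta$, $A$, $T$ denote the gradient, Laplacian, second fundamental form and tangent plane of $M$. Integrals over $M$ are taken with respect to $\HH^n$.

By Theorem 3.7 of \cite{Di}, $u$ is smooth outside a closed set of Hausdorff dimension at most $n-4$. So for each compact set $K$ there are cut-off functions $\eta$ on $M$ which vanish near the singular set in $K$, equal $1$ outside an arbitrarily small neighborhood of the singular set, and make $\int_{M\cap K}(|\nabla\eta|^2+|1-\eta|)$ arbitrarily small.

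Set $s_i:=\lambda_i/\sqrt{1+\lambda_i^2}$, and define
$$
w:=\frac1v,\qquad q:=\sum_{i<j}s_i^2s_j^2=\sum_{\alpha<\beta}|dz^\alpha\wedge dz^\beta|^2,\qquad Y:=v\,Du\,g^{-1}.
$$
The singular values of $Y$ are $v\lambda_i/(1+\lambda_i^2)$, and $|\nabla z|^2=\sum_is_i^2$. Since $\lambda_j\leq\min\{\sqrt\Lambda,\Lambda/\lambda_1\}$ for $j\geq2$, we have
\begin{equation}\label{basic}
\begin{gathered}
\sqrt{1+\lambda_1^2}\leq v\leq C\sqrt{1+\lambda_1^2},\qquad v\leq C+2v|\nabla z|^2,\\
|Y|\leq C,\qquad q\leq Cw^2.
\end{gathered}
\end{equation}
The second line of \eqref{MSS} states that, for compactly supported $\varphi\in W^{1,2}$,
\begin{equation}\label{outer}
\int_M\langle\nabla z^\beta,\nabla\varphi\rangle=\int_{\R^n}Y^\beta\cdot D\varphi\,dx=0.
\end{equation}

\subsection{Area Estimates}
Part (a) of the next lemma is Lemma 3.1 of \cite{DJX}.

\begin{lem}\label{area}
Let $u$ be a solution.
\begin{enumerate}
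\item[(a)] $\HH^n(M\cap\BB_r(X))\leq Cr^n$ for all $X$ and $r$.
\item[(b)] If $|u|\leq t$ in $B_4$, then $\HH^n(M\cap(B_3\times\R^m))\leq C(1+t)$.
\item[(c)] For each $t>0$ there is an $\epsilon(t)>0$ such that, if $u(0)=0$ and $|B_8\cap\{|u|>t\}|\leq\epsilon(t)$, then $|u|\leq t+2$ in $B_4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi:\R^m\to\R^m$ be the gradient of a smooth convex function, and let $\varphi(x)\geq0$ have compact support. Testing \eqref{outer} with $\varphi\,\xi^\beta(u)$ and using $|Y|\leq C$ gives
$$
\int_M\varphi\sum_{\alpha,\beta}\partial_\alpha\xi^\beta\,\langle\nabla z^\alpha,\nabla z^\beta\rangle\leq C\int|D\varphi|\,|\xi(u)|\,dx.
$$
We combine this with $v\leq C+2v|\nabla z|^2$. For (a), translate so that $X=0$ and take $\xi=rz/\sqrt{r^2+|z|^2}$. For (b), take $\xi=z$.

For (c), take $\xi=b(|z|)z/|z|$, where $b$ is smooth and nondecreasing, $b=0$ on $[0,t]$, $b(s)=s-t$ on $[t+1,t+3]$, and $b\leq4$. We obtain
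$$
\HH^n\big(M\cap\{|x|\leq5,\ t+1\leq|z|\leq t+3\}\big)\leq C(t+3)\,\epsilon(t).
$$
If the right side is less than the volume of the unit $n$-ball, the monotonicity formula shows that $|u|\neq t+2$ in $B_4$. Since $u(0)=0$, the claim follows.
\end{proof}

\subsection{Convergence Results}
We use the following standard facts from \cite{Si}. By Lemma \ref{area}(a), any sequence $M_k=(M-X_k)/r_k$ has a subsequence converging to a stationary integral varifold $V$. The supports converge locally in the Hausdorff sense. By Allard's theorem, the convergence is smooth and single-sheeted near each point where $V$ has a multiplicity one tangent plane.

If $X_k=0$ and $r_k\to\infty$, then $V$ is a cone, which we call a \emph{blow-down}. If a blow-down is a plane of multiplicity one, then $M$ is a plane. Finally, a locally bounded, non-negative, weakly subharmonic function $h$ on $M$ satisfies the \emph{mean value inequality}
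$$
h(X)\leq Cr^{-n}\int_{M\cap\BB_r(X)}h
$$
at regular points $X$ where it is continuous.

Let $\mathcal P$ be the closure in the Grassmannian of the set of graphs of linear maps with $\lambda_1\lambda_2\leq\Lambda$. The functions $w$ and $q$ are continuous on $\mathcal P$, and $w(T)$ is the Jacobian of the projection $T\to\R^n$. The tangent planes of $V$ lie in $\mathcal P$ almost everywhere. We call $V$ \emph{vertical} if $w(T)=0$ almost everywhere. By \eqref{basic}, $w\to0$ forces $\lambda_1\to\infty$ and $\lambda_2\to0$. Therefore each plane in $\mathcal P$ with $w=0$ has the form
$$
H\times\R e,\qquad H\subset\R^n\text{ a hyperplane},\quad e\in\R^m\text{ a unit vector}.
$$

\section{Gradient Bounds}

\subsection{A Superharmonic Function}
For large $\Lambda$, the Laplacian of $w$ has no sign. The bad terms involve only curvature in the normal directions that are nearly vertical, and the Laplacian of $q$ controls this curvature.

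\begin{lem}\label{bochner}
There are $w_0\in(0,1)$ and $C_0$ with $4C_0w_0\leq\frac12$ such that, at regular points where $w\leq4w_0$, the function $\Phi:=w-q$ satisfies
$$
\tfrac12w\leq\Phi\leq w,\qquad\Delta\Phi\leq-(1-C_0w)|A|^2\Phi.
$$
\end{lem}
\begin{proof}
The first claim follows from $q\leq Cw^2$. For the second, fix a point and choose orthonormal bases $\epsilon_i$ of $\R^n$ and $b_\alpha$ of $\R^m$ with $Du\,\epsilon_i=\lambda_ib_i$. We set $\lambda_i=s_i=0$ for $i>\min\{n,m\}$ and omit the corresponding terms. With $c_i:=\sqrt{1-s_i^2}$, the vectors
$$
\tau_i=c_i\epsilon_i+s_ib_i,\qquad\nu_\alpha=c_\alpha b_\alpha-s_\alpha\epsilon_\alpha
$$
are orthonormal tangent and normal frames. Put $h_{\alpha,ij}:=\langle A(\tau_i,\tau_j),\nu_\alpha\rangle$ and $|A'|^2:=\sum_{\alpha\geq2}|h_\alpha|^2$. For small $w$ we have $c_1=O(w)$, and $s_\alpha=O(w)$ for $\alpha\geq2$.

The standard formula for $\Delta w$ (see \cite{Fi}, \cite{W1}, or Section 2 of \cite{DJX}) is
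$$
\Delta w=-w\Big(|A|^2+\sum_k\sum_{i\neq j}\lambda_i\lambda_j(h_{i,jk}h_{j,ik}-h_{i,ik}h_{j,jk})\Big).
$$
Each product in the sum contains a normal index at least $2$. Hence
\begin{equation}\label{Dw}
\Delta w\leq-w|A|^2+Cw|A||A'|.
\end{equation}

Let $S_{\alpha\beta}:=\langle\nabla z^\alpha,\nabla z^\beta\rangle$, so that $2q=(\tr S)^2-|S|^2$. At our point $\nabla z^\alpha=s_\alpha\tau_\alpha$ and $\nabla^2z^\alpha=c_\alpha h_\alpha$. The Bochner formula and the Gauss equation give
$$
\nabla_kS_{\alpha\beta}=c_\alpha s_\beta h_{\alpha,\beta k}+c_\beta s_\alpha h_{\beta,\alpha k},\qquad
\Delta S_{\alpha\alpha}=2c_\alpha^2|h_\alpha|^2-2s_\alpha^2\sum_{\gamma,k}h_{\gamma,\alpha k}^2.
$$
Moreover,
$$
\Delta q=\sum_\alpha(\tr S-s_\alpha^2)\Delta S_{\alpha\alpha}+|\nabla\tr S|^2-|\nabla S|^2.
$$
The first sum equals $2|A'|^2+O(w^2|A|^2)$. For $\alpha\geq2$ we have $\nabla_kS_{1\alpha}=h_{\alpha,1k}+O(w^2|A|)$, and the diagonal entry $\nabla S_{11}$ and the entries with $\alpha,\beta\geq2$ are $O(w|A|)$. Thus
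\begin{equation}\label{Dq}
\Delta q\geq2\sum_{\alpha\geq2}\sum_{i\geq2}\sum_kh_{\alpha,ik}^2-Cw^2|A|^2\geq\frac2n|A'|^2-Cw^2|A|^2.
\end{equation}
The last step uses that $h_\alpha$ is symmetric and trace-free, so its first row is controlled by the others. Subtracting \eqref{Dq} from \eqref{Dw} and applying Young's inequality gives $\Delta\Phi\leq-(w-Cw^2)|A|^2$, which proves the lemma.
\end{proof}

Define $\Psi:=\min\{\Phi,w_0\}$ where $w<4w_0$, and $\Psi:=w_0$ elsewhere. Then $\Psi=w_0$ wherever $w\geq2w_0$. So $\Psi$ is a Lipschitz function on $\mathcal P$, and
\begin{equation}\label{compare}
w_0w\leq\Psi\leq w.
\end{equation}
Set
$$
f:=\log(w_0/\Psi)\geq0,\qquad a:=(1-C_0w)|A|^2\,\mathbf 1_{\{\Psi<w_0\}}.
$$
Note that $a\geq\frac12|A|^2$ where $\Psi<w_0$.

\begin{lem}\label{super}
We have $\Psi\in W^{1,2}_{\mathrm{loc}}(M)$, and weakly on $M$
$$
\Delta\Psi\leq-a\Psi,\qquad\Delta f\geq a+|\nabla f|^2.
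$$
For every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{stab}
\int_Ma\varphi^2\leq\int_M|\nabla\varphi|^2,\qquad\int_M\varphi^2|\nabla f|^2\leq4\int_M|\nabla\varphi|^2.
\end{equation}
\end{lem}
\begin{proof}
On the regular part, the differential inequalities follow from Lemma \ref{bochner}. Testing the second with $\varphi^2$ gives
$$
\int\varphi^2(a+|\nabla f|^2)\leq2\int|\varphi||\nabla\varphi||\nabla f|,
$$
and hence \eqref{stab}, when $\varphi$ vanishes near the singular set. Since $f$ is locally bounded, the cut-off functions $\eta$ extend all the assertions to $M$.
\end{proof}

The next lemma is proved by the integral method of \cite{BDM} and \cite{Tr}, which was adapted to the system in \cite{W2}.

\begin{lem}\label{grad}
If $|u|\leq t$ in $B_4$, then $|Du|\leq C(t)$ a.e.\ in $B_1$.
\end{lem}
\begin{proof}
Let $\varphi(x)$ be a cut-off function supported in $B_3$ and equal to $1$ on $B_2$. Since $f\leq Cv$, Lemma \ref{area}(b) and \eqref{stab} bound $\int_{B_3}f\,dx$ and $\int_M\varphi|\nabla f|$ by $C(t)$. Testing \eqref{outer} with $\varphi fu^\beta$ gives
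$$
\int_M\varphi f|\nabla z|^2\leq Ct\int_M\varphi|\nabla f|+Ct\int_{B_3}f\,dx\leq C(t).
$$
By \eqref{basic}, $\int_M\varphi f\leq C(t)$. The mean value inequality bounds $f$ over $B_1$, and \eqref{compare} then bounds $v$.
\end{proof}

\subsection{Non-Vertical Blow-downs}

\begin{prop}\label{nonvert}
If some blow-down of $M$ is not vertical, then $u$ is affine or $|Du|\leq1/w_0$ a.e.
\end{prop}
\begin{proof}
Assume $u(0)=0$. Let $M_k=M/R_k$ be the graph of $u_k$, and suppose that $M_k\to\CC$, where $\CC$ is not vertical.

\emph{Step 1.} We claim that for each compact set $K$,
\begin{equation}\label{energy}
\int_{M_k\cap K}\big(|\nabla\Psi|^2+a\Psi\big)\to0.
\end{equation}
The function $F:=4w_0\Psi-\Psi^2$ satisfies $\Delta F\leq-2w_0a\Psi-2|\nabla\Psi|^2$. For a smooth, compactly supported, radial function $\varphi\geq0$ on $\R^{n+m}$, it follows that
$$
\int_{M_k}\varphi\,\big(2w_0a\Psi+2|\nabla\Psi|^2\big)\leq-\int_{M_k}F\tr_TD^2\varphi\ \longrightarrow\ -\int_\CC F(T)\tr_TD^2\varphi.
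$$
On the cone $\CC$ we have $X\in T$, so $\tr_TD^2\varphi=\rho^{1-n}(\rho^{n-1}\varphi')'$ with $\rho=|X|$. Since $T$ is constant along rays, the last integral vanishes. This proves \eqref{energy}.

\emph{Step 2.} We show that $u$ is globally Lipschitz. Choose $\delta>0$ such that $\Psi>\delta$ on a part of $\CC$ of positive mass. Since $X\in T$, we have $\Psi\leq w\leq|x|/|X|$ a.e.\ on $\CC$. So the part of $\CC$ where $\Psi>\delta$ and $|x|\leq8$ lies in $\{|z|\leq8/\delta\}$.

Let $t:=8/\delta+2$, and let $\xi(z)$ be a cut-off function equal to $1$ for $|z|\leq t-1$ and to $0$ for $|z|\geq t$. Regard $h_k:=(\Psi-\delta)_+\,\xi(z)$ on $M_k$ as a function of $x$. Since $|Dh_k|\leq v|\nabla h_k|$, \eqref{energy} and varifold convergence give
$$
\int_{B_8}|Dh_k|\,dx\to0,\qquad\liminf_k\int_{B_8}h_k\,dx\geq\int_{\CC\cap\{|x|<8\}}(\Psi-\delta)_+\,w>0.
$$
By the Poincar\'e inequality, $|B_8\cap\{h_k=0\}|\to0$. Hence $|B_8\cap\{|u_k|>t\}|\to0$. Lemmas \ref{area}(c) and \ref{grad} now bound $|Du_k|$ in $B_1$ independently of $k$, so $u$ is Lipschitz.

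\emph{Step 3.} The support of $\CC$ is now a Lipschitz graph. Its multiplicity is one, because $\int_{M_k}\varphi(x)\,w=\int\varphi\,dx$ for all $k$. Its regular part is connected by Theorem 3.7 of \cite{Di}, and the convergence is smooth there. By \eqref{energy}, $f$ equals a constant $f_\infty$ on $\CC$. Applying the mean value inequality to $(f-f_\infty)_+$ on $M_k$ and letting $k\to\infty$, we find $f\leq f_\infty$ on $M$.

If $f_\infty=0$, then $w\geq\Psi=w_0$, so $|Du|\leq1/w_0$. If $f_\infty>0$, then \eqref{energy} shows that $A=0$ on $\CC$. In that case $\CC$ is a plane, and so is $M$.
\end{proof}

\section{Partial Regularity for Vertical Limits}

Let $\mathscr V$ be the class of vertical varifolds which are limits of sequences $M_k=(M-X_k)/r_k$. It is closed under translations, dilations and limits. In particular, it contains the tangent cones of its members. We write $\reg V$ for the set of points near which $\spt V$ is a smooth submanifold, and $\sing V$ for the rest of $\spt V$.

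Multiplicity one and stability statements of the kind proved below first appeared in Theorem 1.1 of \cite{DJX}. We need them for all of $\mathscr V$, and we must also exclude crossings, so we give separate proofs.

\subsection{Unions of Planes}

\begin{lem}[Localization]\label{local}
Suppose $M_k\to V\in\mathscr V$, and that $V$ has only finitely many tangent planes $P_1,\ldots,P_N$. Let $\gamma$ be a smooth $[0,1]$-valued function on the Grassmannian which is constant near each $P_j$, and such that $\Psi<w_0$ on $\mathcal P\cap\spt\gamma$. Then there are cut-off functions $\eta_k$ around the singular set of $M_k$ such that $\zeta_k:=\eta_k\gamma(T)$ satisfies
$$
\int_{M_k\cap K}|\nabla\zeta_k|\to0\quad\text{for every compact }K.
$$
Moreover, the varifold $\gamma(T)V$ is stationary.
\end{lem}
\begin{proof}
Let $E_k$ be the part of $M_k\cap K$ where $T\in\spt D\gamma$. Then $\HH^n(E_k)\to0$ by varifold convergence. Also $\int_{E_k}|A|^2\leq2\int_{M_k\cap K}a$, which is bounded by \eqref{stab} and Lemma \ref{area}(a). Since $|\nabla\gamma(T)|\leq C_\gamma|A|\mathbf 1_{E_k}$ in $K$, the Cauchy--Schwarz inequality proves the first claim for suitable $\eta_k$. The second follows by passing to the limit in
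$$
\int_{M_k}\zeta_k\operatorname{div}_TZ=-\int_{M_k}\nabla\zeta_k\cdot Z,\qquad Z\in C_c^1(\R^{n+m};\R^{n+m}).\qedhere
$$
\end{proof}

The next lemma uses that a thin slab in $\R^n$ can carry only a small flux.

\begin{lem}[No Stacking]\label{stack}
Suppose $V\in\mathscr V$ is a sum of planes $P_j=H\times\R e_j$ over the same hyperplane $H$, with multiplicities $Q_j\geq1$. Then $Q:=\sum_jQ_j=1$.
\end{lem}
\begin{proof}
Suppose $Q\geq2$, and let $M_k\to V$ be the graphs of $u_k$. Write $x=(x_1,x')$ with $H=\{x_1=0\}$. Choose a unit vector $\ell\in\R^m$ with $\kappa:=\min_j|\ell\cdot e_j|>0$, and set $y:=\ell\cdot z$. Constants in this proof may depend on $V$ and $\ell$. Let
$$
U:=\{|x_1|<1,\ |x'|<1,\ |y|<2,\ |z|<2/\kappa+1\}.
$$
For large $k$, the set $M_k\cap\overline U$ lies in $\{|x_1|<\delta_k,\ |z|<2/\kappa+\frac12\}$, where $\delta_k\to0$. So $\pi:=(x',y)$ maps $M_k\cap U$ properly into $\Omega:=\{|x'|<1,\ |y|<2\}$.

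Apply Lemma \ref{local} with $\gamma=1$ near every $P_j$. We take the support of $\gamma$ so small that $\pi|_T$ has a uniformly bounded inverse there. Let $\tilde\zeta_k:=\vartheta(\zeta_k)$, where $\vartheta$ is smooth and nondecreasing, $\vartheta=0$ on $[0,\frac12]$, and $\vartheta(1)=1$. On $\Omega$ define
$$
\Theta_k(x',c):=\sum_{\pi(X)=(x',c)}\tilde\zeta_k(X),\qquad\Theta_k'(x',c):=\sum_{\pi(X)=(x',c)}|\nabla\tilde\zeta_k|(X),
$$
where $X$ ranges over $M_k\cap U$. By the area formula, $\int_\Omega\Theta_k\to Q|\Omega|$ and $\int_\Omega\Theta_k'\to0$. Since $|D\Theta_k|\leq C\Theta_k'$, the Poincar\'e inequality gives $\Theta_k\to Q$ in $L^1(\Omega)$. So we may choose $c_k\in(-1,1)$ such that
$$
\Theta_k(\cdot,c_k)\to Q\quad\text{and}\quad\Theta_k'(\cdot,c_k)\to0\quad\text{in }L^1(\{|x'|<1\}).
$$
By this and the coarea formula, there is a set $G_k\subset\{|x'|<\frac12\}$, of measure bounded below, on which two things hold. First, $\Theta_k(x',c_k)>\frac32$. Second, the total variation of $\zeta_k$ along the part of $M_k\cap U$ over the line $\R\times\{x'\}$ is less than $\frac14$.

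Let $\theta^-(x_1,x')$ and $\theta^+(x_1,x')$ be the parts of the sum $\Theta_k(x',c_k)$ coming from points whose first coordinate is less than $x_1$ and greater than $x_1$, respectively. Put
$$
F:=\min\{\theta^-,\theta^+,1\}.
$$
Then $F=0$ for $|x_1|>\delta_k$. Off the closed set $\{\ell\cdot u_k=c_k\}$, the function $F$ is locally Lipschitz, with $|DF|\leq C\Theta_k'(x',c_k)$.

Let $b(s):=\max\{-1,\min\{s,1\}\}$, and let $\varphi(x')$ be a cut-off function supported in $\{|x'|<1\}$ and equal to $1$ for $|x'|\leq\frac12$. The product $\varphi F\,b(\ell\cdot u_k-c_k)$ is Lipschitz, because its last factor vanishes wherever $F$ jumps. Using it in \eqref{outer}, we get
\begin{equation}\label{thin}
\int_{M_k\cap\{|y-c_k|<1\}}\varphi F|\nabla y|^2\leq C\int\big(|D\varphi|F+\varphi|DF|\big)\,dx\leq C\delta_k\to0.
\end{equation}

Now fix $x'\in G_k$, and order the points which contribute to $\Theta_k(x',c_k)$ by their first coordinate. Each contributes at most $1$, and the total exceeds $\frac32$. So there are consecutive such points $X$, $X'$ between which $F\geq\frac14$.

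Follow the curve $x_1\mapsto(x_1,x',u_k(x_1,x'))$ from $X$ towards $X'$. As long as it stays in $U$ we have $\zeta_k>\frac14$, so $y$ is strictly monotone and $|\nabla y|$ is bounded below. Since $y(X)=y(X')=c_k$, the curve must leave $U$ before it reaches $X'$, and it can leave only through $\{|y|=2\}$. Thus $y$ sweeps out $(c_k,c_k+1)$ or $(c_k-1,c_k)$ while $F\geq\frac14$. Since $\pi$ is $1$-Lipschitz, the left side of \eqref{thin} is at least a fixed multiple of $|G_k|$. This is a contradiction.
\end{proof}

\begin{lem}[No Junctions]\label{book}
If $V\in\mathscr V$ is a cone which is invariant under translations along an $(n-1)$-dimensional subspace $S$, then $V$ is a plane of multiplicity one.
\end{lem}
\begin{proof}
The cone is a finite sum of half-planes bounded by $S$. Let $P_j=H_j\times\R e_j$, $j=1,\ldots,N$, be their distinct tangent planes. By Lemma \ref{local}, the part of $V$ lying in $P_j$ is stationary. By the constancy theorem, it is a multiple of the whole plane $P_j$. That multiple is $1$, by Lemma \ref{stack} applied to a tangent cone at a point of $P_j\setminus S$.

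Suppose $N\geq2$. By Lemma \ref{stack}, we may assume $H_1\neq H_2$. Since $S=P_1\cap P_2$ has dimension $n-1$, we must have $\R e_1=\R e_2=:\R e$ and $S=(H_1\cap H_2)\times\R e$. Write $x=(\bar x,x'')$ with $x''\in H_1\cap H_2$ and $\bar x\in\R^2$, and set $y:=e\cdot z$.

Let $M_k\to V$. The convergence is smooth away from $S$. For large $k$ and almost every small $(x'',y)$, consider the slice of $M_k\cap\{|\bar x|\leq1,\ |z|<2\}$ on which $(x'',y)$ is fixed. It is a compact smooth curve with $2N$ endpoints, two near each $P_j$. Because $M_k$ is a graph, the map $X\mapsto\bar x$ embeds this curve in the unit disc.

For $j=1,2$, let $\zeta_k^j$ be given by Lemma \ref{local}, with $\gamma=1$ near $P_j$ and $\gamma=0$ near the other planes. By the coarea formula, we can choose a slice along which both functions have total variation less than $1$. Then the two endpoints near $P_1$ are joined by an arc of the slice, and so are the two endpoints near $P_2$. These are disjoint arcs in the disc whose endpoints alternate, which is impossible.
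\end{proof}

\subsection{The Singular Set}
By Lemma \ref{book}, every $V\in\mathscr V$ has multiplicity one on $\reg V$, and the graphs $M_k$ converge smoothly there.

\begin{lem}\label{regular}
Let $V\in\mathscr V$.
\begin{enumerate}
\item[(a)] For $\varphi\in C_c^1(\reg V)$ we have $\int|A|^2\varphi^2\leq\int|\nabla\varphi|^2$. Moreover, $\int_{\reg V\cap\BB_r(X)}|A|^2\leq Cr^{n-2}$ for all $X$ and $r$.
\item[(b)] If $V$ is a cone and $\HH^{n-1}(\sing V)=0$, then the closure of each component of $\reg V$ has the form $\Sigma\times\R e$, where $\Sigma\subset\R^n$ is a stationary hypercone.
\item[(c)] There are no two distinct points $(x_0,z_1),(x_0,z_2)\in\reg V$ whose tangent planes $H_i\times\R e_i$ satisfy $H_1\neq H_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Near a compact subset of $\reg V$ we have $w\to0$ uniformly on $M_k$, so $a\to|A|^2$. Thus (a) follows from \eqref{stab} and Lemma \ref{area}(a).

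On $\reg V$, the map $z$ has rank one and $|\nabla z|=1$. Locally, then, $z=\sigma(y)$ for a unit speed curve $\sigma$ and a function $y$ with $|\nabla y|=1$. From $0=\Delta z=\sigma''+\sigma'\Delta y$ and $\sigma''\perp\sigma'$ we get $\sigma''=0$. Hence $z$ maps each component of $\reg V$ into a line, whose direction $e$ is everywhere tangent to the component. In the setting of (b), the component is a cone, and it is stationary because $\HH^{n-1}(\sing V)=0$. A stationary varifold to which $e$ is almost everywhere tangent is invariant under translation by $e$. This proves (b).

For (c), slice $M_k$ near $(x_0,z_i)$ by $\{e_i\cdot z=e_i\cdot z_i\}$ and project to $\R^n$. We obtain two hypersurfaces which converge in $C^1$ to hypersurfaces meeting transversally at $x_0$. They intersect for large $k$, so $M_k$ is not a graph.
\end{proof}

\begin{prop}[Partial Regularity]\label{partreg}
For each $V\in\mathscr V$, the set $\sing V$ has Hausdorff dimension at most $n-7$, and it is empty if $n\leq6$.
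\end{prop}
\begin{proof}
Suppose not. Federer's dimension reduction (see Appendix A of \cite{Si}) gives a cone $V\in\mathscr V$ whose singular set is a subspace $S$ of dimension $n-d$, with $d\leq6$, along which $V$ is invariant. By Lemma \ref{book}, $d\geq2$. So Lemma \ref{regular}(b) applies.

Let $\Sigma\times\R e$ be the closure of a component of $\reg V$. If $(0,e)\notin S$, then $(0,e)$ is a regular point, so $\Sigma$ is a hyperplane. If $(0,e)\in S$, then $\Sigma\times\R e$ is the product of $S$ with a $d$-dimensional hypercone which is smooth away from its vertex. This hypercone is stable by Lemma \ref{regular}(a), so it is flat by Simons' theorem \cite{Sim}.

Thus $V$ is a union of at least two planes $H_j\times\R e_j$, which meet only along $S$. Since $\dim S\leq n-2$, we have $H_1\neq H_2$ and $\R e_1\neq\R e_2$. The points $(0,e_1)$ and $(0,e_2)$ are then regular, which contradicts Lemma \ref{regular}(c).
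\end{proof}

We will use the strong maximum principle of Ilmanen \cite{Il}: if the supports of two stationary integral $(n-1)$-varifolds in $\R^n$ intersect, then their intersection has positive $\HH^{n-3}$-measure.

\begin{prop}[Connectedness]\label{connected}
If $V\in\mathscr V$ is a cone, then $\reg V$ is connected and $\spt V=\Sigma\times\R e$ for a stationary hypercone $\Sigma\subset\R^n$. If $V$ is not a plane, then $n\geq8$.
\end{prop}
\begin{proof}
By Proposition \ref{partreg}, we may assume $n\geq7$. Suppose $\reg V$ has two components, with closures $\Sigma_i\times\R e_i$, $i=1,2$. These closures meet only in $\sing V$, and the singular set of each $\Sigma_i$ has dimension at most $n-8$.

Both $\Sigma_i$ contain the origin. By Ilmanen's theorem, they have a common regular point. Near that point, the difference of their graphing functions solves a linear elliptic equation with smooth coefficients. So either they coincide there, or they meet transversally along some $(n-2)$-dimensional submanifold $\Gamma$ (see \cite{HS}).

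If $\R e_1=\R e_2$, then in both cases the two closures meet in a set of dimension at least $n-1$. The same is true if the $\Sigma_i$ coincide locally. This contradicts Proposition \ref{partreg}. In the remaining case, Proposition \ref{partreg} lets us choose $x_0\in\Gamma$ and $t\neq0$ such that $(x_0,te_1)$ and $(x_0,te_2)$ lie in $\reg V$. This contradicts Lemma \ref{regular}(c).

So $\reg V$ is connected, and $\spt V=\Sigma\times\R e$. If $\Sigma$ is not a hyperplane, then $\sing V$ contains the line $\{0\}\times\R e$, and therefore $n\geq8$.
\end{proof}

\section{Reduction of Codimension}

In Sections 5.1 and 5.2 we assume that $u(0)=0$ and that \emph{every blow-down of $M$ is vertical}. No blow-down is a plane, since otherwise $M$ itself would be a vertical plane. By Proposition \ref{connected}, $n\geq8$, and each blow-down is a non-flat cylinder $\Sigma\times\R e$ with connected regular part.

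\subsection{Decay of $\Psi$}
Set
$$
I(R):=R^{-n}\int_{M\cap\BB_R}\Psi.
$$
The following estimate corresponds to the lower bounds on gradient growth for scalar solutions due to Ecker and Huisken \cite{EH} and Simon \cite{Si2}. Step 2 of the proof is Simons' eigenvalue estimate \cite{Sim}, which was extended to singular hypersurfaces by Zhu \cite{Zh}.

\begin{prop}[Superlinear Decay]\label{decay}
Let $\alpha:=1+\frac1{2n}$. Then $R^\alpha I(R)$ is bounded for $R\geq1$.
\end{prop}
\begin{proof}
Suppose not. Since $I$ is bounded, for each $\epsilon>0$ the function
$$
\frac{R^\alpha I(R)}{1+(\epsilon R)^{\alpha+1}}
$$
attains its maximum on $[1,\infty)$, and the maximum points tend to infinity as $\epsilon\to0$. We obtain $R_k\to\infty$ such that
\begin{equation}\label{scales}
I(tR_k)\leq t^{-\alpha}I(R_k)\quad\text{for }R_k^{-1}\leq t\leq1,\qquad I(tR_k)\leq tI(R_k)\quad\text{for }t\geq1.
\end{equation}
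Pass to a subsequence so that $M_k:=M/R_k\to\CC$. On $M_k$, set $\psi_k:=\Psi/I(R_k)$.

\emph{Step 1: A positive supersolution.} By \eqref{scales}, the functions $\psi_k$ are locally bounded in $L^1$. Let $p:=(n-1)/n$. Testing $\Delta\psi_k\leq0$ with $\varphi^2\psi_k^{p-1}$ gives
$$
\int\varphi^2|\nabla\psi_k^{p/2}|^2\leq C\int\psi_k^p|\nabla\varphi|^2.
$$
By the Michael--Simon inequality \cite{MS}, the $\psi_k$ are locally bounded in $L^{(n-1)/(n-2)}$, so no mass is lost in the singular set. Along a subsequence, the measures $\psi_k\,\HH^n|_{M_k}$ converge to $\psi\,\HH^n|_\CC$ for a function $\psi\geq0$, and
\begin{equation}\label{upper}
\int_{\CC\cap\BB_1}\psi=1,\qquad\int_{\CC\cap\BB_t}\psi\leq t^{n-\alpha}\quad\text{for }t\leq1.
\end{equation}
By Lemma \ref{super} and smooth convergence, $\Delta\psi+|A|^2\psi\leq0$ in the sense of distributions on $\reg\CC$. Since $\reg\CC$ is connected, $\psi>0$ almost everywhere.

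\emph{Step 2: The first eigenvalue of the link.} The set $N:=\reg\CC\cap\partial\BB_1$ is a connected minimal hypersurface in the unit sphere of $\R^n\times\R e$, and $A\not\equiv0$ on it. Simons' identity gives $|A|\Delta_N|A|\geq(n-1)|A|^2-|A|^4$. Therefore, for compactly supported Lipschitz functions $\chi$ on $N$,
$$
\int_N\Big(\big|\nabla(\chi|A|)\big|^2-|A|^2(\chi|A|)^2\Big)\leq\int_N|A|^2|\nabla\chi|^2-(n-1)\int_N\chi^2|A|^2.
$$
By Lemma \ref{regular}(a) and homogeneity, the integral of $|A|^2$ over the part of $N$ in a ball of small radius $r$ is at most $Cr^{n-3}$. By Proposition \ref{partreg}, the singular set of the link can be covered by finitely many balls of radii $r_i$ with $\sum r_i^{n-5}$ arbitrarily small. Cutting off around these balls makes $\int_N|A|^2|\nabla\chi|^2$ arbitrarily small, while $\chi\to1$.

Hence there is a smooth compact connected domain $D\subset N$ whose first Dirichlet eigenfunction $\phi>0$ satisfies
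$$
\Delta_N\phi+|A|^2\phi=\mu\phi,\qquad\mu>n-2.
$$

\emph{Step 3: A lower bound near the vertex.} Let $J(\rho):=\int_D\psi(\rho\omega)\phi(\omega)\,d\omega$. Since $\psi>0$ and the outward normal derivative of $\phi$ is non-positive, we have $J>0$ and
$$
J''+\frac{n-1}\rho J'+\frac\mu{\rho^2}J\leq0
$$
in the sense of distributions. Let $\beta:=1+\frac1n$. Then $\beta(n-2-\beta)<n-2<\mu$ and $2\beta<n-2$. So $\tilde J:=\rho^\beta J$ satisfies
$$
\tilde J''+\frac{n-1-2\beta}{\rho}\,\tilde J'\leq0.
$$
That is, $\tilde J$ is a positive concave function of $\rho^{-(n-2-2\beta)}\in(0,\infty)$, and hence nondecreasing in that variable. Thus $J(\rho)\geq J(1)\rho^{-\beta}$ for $\rho\leq1$. It follows that $\int_{\CC\cap\BB_t}\psi$ is at least a positive multiple of $t^{n-\beta}$ for $t\leq1$. Since $\beta>\alpha$, this contradicts \eqref{upper} for small $t$.
\end{proof}

\subsection{The Range of $u$}

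\begin{prop}\label{line}
The range of $u$ lies in a line.
\end{prop}
\begin{proof}
Suppose not. Define
$$
E(R):=\min_{\mathcal L}\Big(R^{-n}\int_{M\cap\BB_R}\dist(z,\mathcal L)^2\Big)^{1/2},
$$
where $\mathcal L$ ranges over the affine lines in $\R^m$. There are three regular points of $M$ whose $z$-coordinates are not collinear, and $\dist(z,\mathcal L)^2$ is subharmonic. By the mean value inequality, there is a constant $c_u>0$, depending on $u$, such that $E(R)\geq c_u$ for all large $R$. Also $E(R)\leq CR$. Hence there are $R_k\to\infty$ with
\begin{equation}\label{double}
E_k:=E(2R_k)\leq3E(R_k).
\end{equation}

Pass to a subsequence so that $M_k:=M/R_k\to\CC=\Sigma\times\R e$. Then $E_k/R_k\to0$. Let $z_k+\R e_k$, with $z_k\perp e_k$ and $|e_k|=1$, be a line attaining $E_k$. After dilation by $1/R_k$ these lines converge to $\R e$, so we may assume $e_k\to e$. Let $\pi_k$ be the orthogonal projection of $\R^m$ onto $e_k^\perp$, and define on $M_k$
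$$
y_k:=e_k\cdot z,\qquad G_k:=\frac{\pi_k(R_kz)-z_k}{E_k}.
$$
The maps $G_k$ are harmonic, and $\int_{M_k\cap\BB_2}|G_k|^2=2^n$. So they are uniformly bounded in $\BB_{3/2}$. Along a subsequence, they converge smoothly on compact subsets of $\reg\CC\cap\BB_{3/2}$ to a harmonic map $G$ with values in $e^\perp$.

By \eqref{basic} and \eqref{compare},
$$
|dy_k\wedge dG_k|\leq\frac{R_k}{E_k}\sqrt q\leq\frac{CR_k}{c_u}\,\Psi.
$$
Proposition \ref{decay} now gives
$$
\int_{M_k\cap\BB_2}|dy_k\wedge dG_k|\leq\frac{C}{c_u}R_kI(2R_k)\to0.
$$
Thus $dy\wedge dG=0$ on $\reg\CC\cap\BB_{3/2}$, where $y:=e\cdot z$. So $G$ is locally a function of $y$. Since $|\nabla y|=1$ and $\Delta y=\Delta G=0$, this function is affine. The set $\reg\CC\cap\BB_{3/2}$ is connected, and so $G=\xi_0+y\,\xi_1$ for fixed vectors $\xi_0,\xi_1\in e^\perp$.

The $G_k$ are uniformly bounded and $\sing\CC$ has measure zero. Therefore
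$$
\int_{M_k\cap\BB_1}|G_k-\pi_k\xi_0-y_k\pi_k\xi_1|^2\to0.
$$
Consider the line
$$
\mathcal L_k:=z_k+E_k\pi_k\xi_0+\R\Big(e_k+\frac{E_k}{R_k}\pi_k\xi_1\Big).
$$
For $(x,z)\in M_k$ we have $\dist(R_kz,\mathcal L_k)\leq E_k|G_k-\pi_k\xi_0-y_k\pi_k\xi_1|$. It follows that $E(R_k)/E_k\to0$, which contradicts \eqref{double}.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
Translate so that $u(0)=0$, and set $L:=1/w_0$. If some blow-down is not vertical, then Proposition \ref{nonvert} gives (i) or (ii). Otherwise, Proposition \ref{line} gives $u=\bar u\,e$ for a unit vector $e$. The function $\bar u$ is a locally Lipschitz weak solution to the minimal surface equation, so (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AD}]
By Theorem \ref{main}, we only need to consider globally Lipschitz $u$. Ding, Jost and Xin proved that a non-flat entire minimal graph with $2$-dilation less than $\sqrt2$ has quasi-cylindrical blow-downs (see Theorem 1.3 of \cite{DJX} and the discussion following it). Such cones project to a null set in $\R^n$. The blow-downs of a Lipschitz graph are entire graphs, so $u$ is affine.
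\end{proof}

We close with the question raised in Remark 1.1 of \cite{DJX}.

\begin{coro}\label{minimizing}
An entire locally Lipschitz minimal graph with bounded $2$-dilation and unbounded gradient is smooth and area-minimizing, and its dimension is at least $8$. If $M$ is any entire locally Lipschitz minimal graph with bounded $2$-dilation, then every blow-down of $M$, and every tangent cone of a blow-down, which contains a vertical line is an area-minimizing hypercone in an $(n+1)$-dimensional subspace. Its singular set has dimension at most $n-7$.
\end{coro}
\begin{proof}
If $u$ is globally Lipschitz, then all of these cones are Lipschitz graphs, and none contains a vertical line. Otherwise $u$ is scalar and non-affine by Theorem \ref{main}. The assertions then follow from the codimension one theory (see \cite{Sim} and \cite{Si}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

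\bibitem{BDM} E. Bombieri, E. De Giorgi and M. Miranda, \emph{Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech. Anal. 32 (1969), 255--267.

\bibitem{Di} B. Dimler, \emph{Partial regularity for Lipschitz solutions to the minimal surface system}, arXiv:2306.12586.

\bibitem{DJX} Q. Ding, J. Jost and Y. L. Xin, \emph{Minimal graphs of arbitrary codimension in Euclidean space with bounded $2$-dilation}, arXiv:2109.09383.

\bibitem{EH} K. Ecker and G. Huisken, \emph{A Bernstein result for minimal graphs of controlled growth}, J. Differential Geom. 31 (1990), 397--400.

\bibitem{Fi} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal submanifolds of the sphere}, Acta Math. 145 (1980), 29--46.

\bibitem{HS} R. Hardt and L. Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989), 505--522.

\bibitem{Il} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

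\bibitem{LO} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977), 1--17.

\bibitem{MS} J. H. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{MoS} C. Mooney and O. Savin, \emph{Solutions to the minimal surface system with large singular sets}, arXiv:2411.14376.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{Si2} L. Simon, \emph{Entire solutions of the minimal surface equation}, J. Differential Geom. 30 (1989), 643--688.

\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

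\bibitem{Tr} N. S. Trudinger, \emph{A new proof of the interior gradient bound for the minimal surface equation in $n$ dimensions}, Proc. Nat. Acad. Sci. USA 69 (1972), 821--823.

\bibitem{Wan} J. Wan, \emph{Sharp interior gradient estimate for area decreasing graphical mean curvature flow in arbitrary codimension}, arXiv:2407.05602.

\bibitem{W1} M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension}, Trans. Amer. Math. Soc. 355 (2003), 265--271.

\bibitem{W2} M.-T. Wang, \emph{Interior gradient bounds for solutions to the minimal surface system}, Amer. J. Math. 126 (2004), 921--934.

\bibitem{Zh} J. J. Zhu, \emph{First stability eigenvalue of singular minimal hypersurfaces in spheres}, Calc. Var. Partial Differential Equations 57 (2018).

\end{thebibliography}

\end{document}
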